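\documentclass[preprint,12pt,authoryear]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{dsfont}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\1{\mathds{1}}
\renewcommand\H{{\mathcal{H}}}
\newcommand\var{\mathrm{Var}\,}
\newcommand\Crit{\mathrm{Crit}}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Minimal penalty for the Goldenshluger-Lepski method:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with bandwidth selection for kernel density estimators by the
Goldenshluger-Lepski method, with a penalty equal to $a$ times the variance term.
A theorem of Lacour and Massart states that, for $a<1$, the quadratic risk stays
away from zero and the selected bandwidth is, with high probability, less than
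three times the smallest one available. We give a short proof of this failure of
the method, in which a truncation and the bounded differences inequality replace
Talagrand-type inequalities. The proof also shows that the statement needs a
correction. The conclusion on the risk holds for all $a<1$. The factor three is
valid exactly when $a$ is below an explicit threshold, about $0.61$ for the
Gaussian kernel, and the true factor is of order $1/(1-a)$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Rules for selecting an estimator usually contain a penalty, and they overfit when
this penalty is too light. For Gaussian model selection, \citet{BM07} showed that
overfitting sets in abruptly, at a level called the minimal penalty. Analogous
results are known in kernel density estimation, for penalized least squares
\citep{LMRB16} and for penalized comparison to overfitting \citep{LMR17}; see
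\citet{Arlot19} for a survey. The method of \citet{GL11} compares the estimators
two by two, and its minimal penalty was found by \citet{LM16}. In the setting
recalled in Section~\ref{sec:frame}, their main result (Theorem~3; we always refer
to the arXiv version) asserts the following. If the constant $a$ in the penalty is
less than $1$, then the selected bandwidth $\hat h$ satisfies
\begin{equation}\label{LMband}
\P(\hat h\geq 3h_{\min})\leq C(\log n)^2\exp\big(-(\log n)^2/C\big)
\end{equation}
for some $C=C(f,a,K)$ and all large $n$, and
\begin{equation}\label{LMrisk}
\liminf_{n\to\infty}\E\|f-\hat f_{\hat h}\|^2>0 .
\end{equation}

Our aim is to give a simpler proof. The statement cannot be proved exactly as it
stands, because \eqref{LMband} is false when $a$ is close to $1$. Under the same
assumptions, we prove \eqref{LMrisk} for every $a<1$. We prove \eqref{LMband}, with
the smaller bound $C\exp(-n^{1/3}/C)$, for every $a$ below an explicit threshold
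$a_1$, and we disprove it for every $a\in[a_1,1)$. For all $a\in[0,1)$, it becomes
true when $3$ is replaced by $4/(1-a)$, and this order of magnitude is sharp. The
critical value $a=1$ found by Lacour and Massart is thus confirmed.

We keep their general plan, which is to replace the distances between estimators by
deterministic quantities and then to minimize the resulting criterion. They write
each distance as the supremum of an empirical process, bound both tails by the
inequalities of \citet{KR05}, and use a variance bound for suprema to estimate the
expectation from below. \citet{LMRB16} obtain comparable estimates from an
exponential inequality for degenerate $U$-statistics. These tools give a small
\emph{relative} error at every bandwidth. For $a<1$, however, the gaps in the
criterion are of order one, so a small \emph{absolute} error is enough. It can be
obtained in a few lines. Once the integrand is truncated, a squared $L^2$ norm is
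Lipschitz for the $L^1$ norm, and one observation moves a kernel estimator by at
most $2/n$ in $L^1$. The latter remark is the one used by \citet{Dev87,Dev91} for
the $L^1$ error. Truncation before a Hoeffding-type bound is also a classical
device, which leads to the same exponent $n^{1/3}$ for martingales in \citet{LV01}.

Section~\ref{sec:frame} describes the framework and states the concentration
result. The main theorem is in Section~\ref{sec:min}. A numerical illustration and
a discussion follow, and Section~\ref{sec:proofs} contains the proofs.

\section{Kernel density estimation framework and concentration of the distances}
\label{sec:frame}

Let $X_1,\dots,X_n$ be independent real variables with a common bounded density
$f$, and let $\|\cdot\|$ be the norm of $L^2(\R)$. The kernel $K$ is the Gaussian,
rectangular, Epanechnikov or biweight kernel, that is, one of
$$\frac{e^{-u^2/2}}{\sqrt{2\pi}},\qquad \frac12\1_{|u|\leq1},\qquad
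\frac34(1-u^2)_+,\qquad \frac{15}{16}(1-u^2)_+^2 .$$
Each is a probability density bounded by $1$. We write $K_h=K(\cdot/h)/h$ and
$$\hat f_h(x)=\frac1n\sum_{i=1}^nK_h(x-X_i),\qquad f_h=\E\hat f_h=K_h*f .$$
The set of bandwidths is
$\H=\{e^{-k}:\lceil2\log\log n\rceil\leq k\leq\lfloor\log n\rfloor\}$. The selected
bandwidth $\hat h$ is any minimizer over $\H$ of $\Crit(h)=B(h)+V(h)$, where
$$B(h)=\max_{h'\in\H,\ h'\leq h}\left[\|\hat f_{h'}-\hat f_h\|^2-V(h')\right]_+,
\qquad V(h)=a\frac{\|K_h\|^2}{n}.$$

We list the elements of $\H$ as $h_j=e^jh_{\min}$ for $0\leq j\leq J$, so that
$h_J=h_{\max}$. As $n\to\infty$ we have $J\to\infty$, $h_{\max}\to0$ and
$nh_{\max}\to\infty$. Since $f\in L^2$ and $(K_h)$ is an approximate identity,
\begin{equation}\label{bias}
\max_{h\in\H}\|f_h-f\|\to0 .
\end{equation}
The natural unit for the criterion is $v=\|K\|^2/(nh_{\min})$. From
$1\leq nh_{\min}<e$ we get $\|K\|^2/e\leq v\leq1$.

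We say that an event holds \emph{with overwhelming probability} if its complement
has probability at most $C\exp(-n^{1/3}/C)$, where $C$ does not depend on $n$.
Since $C$ may be enlarged, it is enough to check this for large $n$.

\begin{prop}\label{prop:conc}
For each fixed $\varepsilon>0$, the following event holds with overwhelming
probability:
$$\Omega_\varepsilon=\left\{\max_{h,h'\in\H}\left|\|\hat f_{h'}-\hat f_h\|^2
-\frac{\|K_{h'}-K_h\|^2}{n}\right|\leq\varepsilon v\right\}.$$
\end{prop}

The only result that we quote is the bounded differences inequality
\citep[Lemma~1.2]{McD89}. If $Z$ is a measurable function of $n$ independent
variables, and changing any one of them changes $Z$ by at most $c$, then for all
$\delta>0$,
\begin{equation}\label{mcd}
\P(|Z-\E Z|\geq\delta)\leq2\exp\left(-\frac{2\delta^2}{nc^2}\right).
\end{equation}

\section{Minimal penalty}\label{sec:min}

The behavior of $\hat h$ is governed by the following numbers, which depend only on
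the kernel:
$$\phi_j=\frac{\|K-K_{e^j}\|^2}{\|K\|^2}\quad(j\geq0),\qquad
a_k=\frac{\phi_{k+1}}{1+e^{-k}-e^{-k-1}}\quad(k\geq1).$$

\begin{thm}\label{thm:main}
Let $f$, $K$ and $\H$ be as in Section~\ref{sec:frame}. The sequence $(a_k)$ is
positive and increases to $1$. Fix $a<1$ and an integer $k\geq1$.
\begin{itemize}
\item[(i)] If $a<a_k$, then $\hat h\leq e^kh_{\min}$ with overwhelming probability,
and
$$\liminf_{n\to\infty}\E\|f-\hat f_{\hat h}\|^2\geq e^{-k-1}\|K\|^2 .$$
\item[(ii)] If $a>a_k$, then $\hat h\geq e^{k+1}h_{\min}$ with overwhelming
probability.
\end{itemize}
\end{thm}

Every $a<1$ is smaller than some $a_k$, so \eqref{LMrisk} always holds. Now take
$k=1$ and note that $e<3<e^2$. Part (i) gives \eqref{LMband} for $a<a_1$. For
$a_1<a<1$, part (ii) shows that the probability in \eqref{LMband} tends to $1$,
whatever the bounded density $f$.

The next two statements are complements. The first makes the dependence on $a$
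explicit, and the second settles the remaining value $a=a_1$.

\begin{cor}\label{cor:order}
If $0\leq a<1$, then with overwhelming probability
$$\frac{h_{\min}}{4(1-a)}<\hat h<\frac{4h_{\min}}{1-a}.$$
Moreover $\liminf_{n\to\infty}\E\|f-\hat f_{\hat h}\|^2\geq(1-a)\|K\|^2/(4e)$.
\end{cor}

\begin{prop}\label{prop:end}
If $a=a_1$ and $f$ is the standard normal density, then \eqref{LMband} fails.
\end{prop}

\section{Numerical illustration}\label{sec:num}

The formulas of Section~\ref{sec:kernels} give the following thresholds, rounded to
two decimals.
\begin{center}
\begin{tabular}{lcccc}
 & Gaussian & rectangular & Epanechnikov & biweight\\ \hline
$a_1$ & 0.61 & 0.70 & 0.65 & 0.63\\
$a_2$ & 0.84 & 0.88 & 0.85 & 0.85\\
$a_3$ & 0.94 & 0.95 & 0.94 & 0.94
\end{tabular}
\end{center}
We shall see that $\Crit(h_j)/v$ is uniformly close to $[\phi_j-a]_++ae^{-j}$. Take
the rectangular kernel, for which $\phi_j=1-e^{-j}$, and $a=0.9$. For $j=0,\dots,4$
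this expression equals
$$0.900,\qquad0.331,\qquad0.122,\qquad0.095,\qquad0.098,$$
and it then increases to $0.1$. For large $n$ the method therefore selects
$e^3h_{\min}\approx20\,h_{\min}$.

\section{Discussion}\label{sec:disc}

The disagreement with \eqref{LMband} comes from one step in Section~6.2 of
\citet{LM16}. There, the supremum over $h'\leq h$ of
$[\lambda\|K_{h'}-K_h\|^2/n-V(h')]_+$, with $\lambda$ close to $1$, is replaced by
the term $h'=h_{\min}$ without its positive part. This is correct when $h/h_{\min}$
is large. It is then applied at $h=eh_{\min}$, where that term equals
$v(\lambda\phi_1-a)$ and may be negative. Their Theorem~5, which contains
\eqref{LMband} as a special case, is affected in the same way.

The particular kernels and grid serve to locate $\hat h$ precisely, and a cruder
bound needs much less. Let $K$ be any density bounded by $1$ and unimodal at $0$.
Let $\H$ have at most $n$ elements, with $1\leq nh_{\min}\leq e$ and
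$h_{\max}\to0$. The proof of Proposition~\ref{prop:conc} is unchanged. For
$x\geq1$, the inequalities $K(u)\leq K(u/x)\leq1$ give
$$1-\frac{2}{x\|K\|^2}\leq\frac{\|K-K_x\|^2}{\|K\|^2}\leq1-\frac1x .$$
Let $0\leq a<1$. On $\Omega_\varepsilon$, it follows that $\Crit(xh_{\min})/v$ is at
least $1-a-2/(x\|K\|^2)-\varepsilon$, and at most $(1-a)(1-1/x)+\varepsilon$ when
$x\geq1/(1-a)$. Suppose that $\H$ meets $[h_{\min}/(1-a),Mh_{\min}]$ for a fixed
$M$. Taking $\varepsilon=(1-a)/(4M)$, we obtain
$\hat h\leq4Mh_{\min}/((1-a)\|K\|^2)$ with overwhelming probability.

Finally, Proposition~\ref{prop:conc} is suited to the case $a<1$ only. The oracle
inequality that Lacour and Massart recall for $a>1$ involves risks tending to zero,
and we do not reprove it here.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:conc}}

Fix $h,h'\in\H$, and set $L=K_{h'}-K_h$ and
$$g=\hat f_{h'}-\hat f_h=\frac1n\sum_{i=1}^nL(\cdot-X_i).$$
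Both $K_h$ and $K_{h'}$ are densities with values in $[0,n]$, so $|L|\leq n$ and
$\int|L|\leq2$. Let $T=n^{1/3}$ and split $\|g\|^2=Z+R$, where
$$Z=\int\min(g^2,T^2),\qquad R=\int(g^2-T^2)_+ .$$
Expanding the square gives $\E\|g\|^2=\|L\|^2/n+(1-1/n)\|f_{h'}-f_h\|^2$. Hence
$$\|g\|^2-\frac{\|L\|^2}{n}
=(Z-\E Z)+(R-\E R)+\Big(1-\frac1n\Big)\|f_{h'}-f_h\|^2 .$$
We bound each of the three terms by
$\delta=\varepsilon\|K\|^2/(3e)\leq\varepsilon v/3$.

\begin{itemize}
\item Changing one $X_i$ moves $g$ by at most $4/n$ in $L^1$. The function
$y\mapsto\min(y^2,T^2)$ is $2T$-Lipschitz, so $Z$ moves by at most $8T/n$. By
\eqref{mcd},
$$\P(|Z-\E Z|\geq\delta)\leq2\exp(-\delta^2T/32).$$

\item Let $w=|L|*f$, so that $w\leq2\|f\|_\infty$ and $\int w\leq2$. By convexity,
$e^{2u}\leq1+7u$ on $[0,1]$. We apply this to $u=|L(x-X_i)|/n$ and use
independence:
$$\E e^{2|g(x)|}\leq\Big(1+\frac{7w(x)}{n}\Big)^n\leq e^{7w(x)}
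\leq1+7e^{14\|f\|_\infty}w(x).$$
For $y\geq0$ we have $y^2\leq e^y-1$, and therefore
$$(y^2-T^2)_+\leq y^2e^{y-T}\leq e^{-T}(e^{2y}-1).$$
Taking $y=|g(x)|$ and integrating, we get $\E R\leq14e^{14\|f\|_\infty}e^{-T}$.
Markov's inequality gives $\P(|R-\E R|\geq\delta)\leq2\E R/\delta$.

\item By \eqref{bias}, the last term is at most $\delta$ for large $n$, uniformly
in $h$ and $h'$.
\end{itemize}
A union bound over the at most $n^2$ pairs $(h,h')$ ends the proof.
\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}

We need one property of the kernels. It is a form of conditions (K0) and (K3) of
\citet{LM16}, and it is checked in Section~\ref{sec:kernels}.

\begin{lemma}\label{lem:kernels}
We have $\phi_j=1-e^{-j}-q(e^{-j})$, where the function $q$ is nondecreasing on
$[0,1/2]$ and satisfies $0\leq q(t)\leq t$ on $[0,1]$.
\end{lemma}

It follows that $0=\phi_0<\phi_1<\phi_2<\cdots$ and $\phi_j\to1$. Hence $(a_k)$ is
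positive and increases to $1$.

By scaling, for $i\leq j$,
$$\frac{\|K_{h_i}-K_{h_j}\|^2}{n}=ve^{-i}\phi_{j-i},\qquad V(h_i)=ve^{-i}a .$$
The quantity $e^{-i}[\phi_{j-i}-a]_+$ is largest at $i=0$. So on
$\Omega_\varepsilon$, for all $j\leq J$,
\begin{equation}\label{profile}
\left|\frac{\Crit(h_j)}{v}-\Gamma_j\right|\leq\varepsilon,\qquad\text{where }\
\Gamma_j=[\phi_j-a]_++ae^{-j}.
\end{equation}
We can write $\Gamma_j=\max(ae^{-j},\gamma_j)$, with
$$\gamma_j=\phi_j-a+ae^{-j}=(1-a)(1-e^{-j})-q(e^{-j}).$$
Since $a<1$, the sequence $(\gamma_j)_{j\geq1}$ is strictly increasing. By the
definition of $a_k$, the difference $\gamma_{k+1}-ae^{-k}$ has the sign of $a_k-a$.
Therefore:
\begin{itemize}
\item if $a<a_k$, then $\Gamma_k<\gamma_{k+1}\leq\Gamma_j$ for all $j>k$;
\item if $a>a_k$, then $\Gamma_{k+1}<ae^{-k}\leq\Gamma_j$ for all $j\leq k$.
\end{itemize}
In each case, let $\varepsilon$ be one third of the gap in the strict inequality.
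It does not depend on $n$. On $\Omega_\varepsilon$, as soon as $J>k$,
\eqref{profile} forces $\hat h\leq h_k$ in the first case and $\hat h\geq h_{k+1}$
in the second. Proposition~\ref{prop:conc} now gives both claims on $\hat h$.

For the risk, let $a<a_k$ and let $\varepsilon>0$ be arbitrary. The event
$\Omega_\varepsilon\cap\{\hat h\leq h_k\}$ has probability tending to $1$, and on
this event
$$\|\hat f_{\hat h}-\hat f_{h_{\max}}\|^2\geq v(e^{-k}\phi_{J-k}-\varepsilon).$$
Since $\phi_{J-k}\to1$ and $v\geq\|K\|^2/e$, we obtain
$$\liminf_{n\to\infty}\E\|\hat f_{\hat h}-\hat f_{h_{\max}}\|^2
\geq e^{-k-1}\|K\|^2 .$$
By Minkowski's inequality we may replace $\hat f_{h_{\max}}$ by $f$ here, because
$$\E\|\hat f_{h_{\max}}-f\|^2\leq\|f_{h_{\max}}-f\|^2+\frac{\|K\|^2}{nh_{\max}}
\to0 .$$
\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:kernels}}\label{sec:kernels}

For $t\in[0,1]$, let $r(t)=\|K\|^{-2}\int K(u)K(tu)\,du$. Expanding the square with
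$t=e^{-j}$ gives $\phi_j=1+t-2tr(t)$, so we take $q(t)=2t(r(t)-1)$. Direct
integration gives the following values of $r$, which also appear in \citet{LM16}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
 & $r(t)$ & $q'(t)/2$\\ \hline
Gaussian & $\sqrt{2/(1+t^2)}$ & $\sqrt{2/(1+t^2)^3}-1$\\
rectangular & $1$ & $0$\\
Epanechnikov & $(5-t^2)/4$ & $(1-3t^2)/4$\\
biweight & $(21-6t^2+t^4)/16$ & $(5-18t^2+5t^4)/16$
\end{tabular}
\end{center}
In each case $1\leq r\leq3/2$ on $[0,1]$, so $0\leq q(t)\leq t$. The last column is
nonnegative for $t\leq1/2$, since $(5/4)^3<2$, $3/4<1$ and $18/4<5$. This also
completes the proof of Theorem~\ref{thm:main}.
\hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:order}}

By Lemma~\ref{lem:kernels}, for $k\geq1$,
$$\frac45e^{-k}\leq1-a_k=\frac{e^{-k}+q(e^{-k-1})}{1+e^{-k}-e^{-k-1}}<4e^{-k-1}.$$
Let $k\geq1$ be the least integer with $a<a_k$. Then $(1-a)e^k<4$: this follows
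from $a\geq0$ if $k=1$, and from $a\geq a_{k-1}$ otherwise. Part (i) of
Theorem~\ref{thm:main} gives the upper bound on $\hat h$ and the bound on the risk.

Let $\ell\geq1$ be the least integer with $a\leq a_\ell$, so that
$(1-a)e^\ell\geq4/5$. If $\ell=1$, then $1-a>1/4$ and the lower bound on $\hat h$
is trivial. Otherwise it follows from part (ii) with $k=\ell-1$.
\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:end}}

Let $L=K_{h_0}-K_{h_2}$ and $G=L*L$. As $L$ is even,
$$U:=\|\hat f_{h_0}-\hat f_{h_2}\|^2-v\phi_2=\frac1{n^2}\sum_{i\neq j}G(X_i-X_j).$$
We have $|U|\leq\|G\|_\infty\leq2n$. Since $f'\in L^2$, we have $\|f_h-f\|=O(h)$,
so $\E G(X_1-X_2)=\|f_{h_0}-f_{h_2}\|^2=O(n^{-2})$ and $\E U=O(n^{-2})$. Next,
$G=h_0^{-1}G_0(\cdot/h_0)$ for a fixed nonzero $G_0\in L^2$, and $X_1-X_2$ has a
normal density. Hence $\E G^2(X_1-X_2)$ is of order $1/h_0$, that is, of order $n$.
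Two terms of $U$ with no common index are independent. For two terms with one
common index, the covariance is the variance of a conditional expectation, so it is
nonnegative. Thus, for some $c>0$ and all large $n$,
\begin{equation}\label{varU}
\E U^2\geq\frac{2(n-1)}{n^3}\var G(X_1-X_2)\geq\frac cn .
\end{equation}

Since $a=a_1$, we have $d:=\phi_2-a=a(e^{-1}-e^{-2})\in(0,1)$, and
$V(h_1)-V(h_2)=vd$. On $\Omega_{d/2}$ we have $|U|\leq1$ and, because
$\phi_1-a<d$,
$$B(h_2)\leq\max\big(vd+U,\ vd/e+vd/2\big).$$
If in addition $U<0$, then $B(h_2)<vd$. This gives
$\Crit(h_2)<V(h_1)<V(h_0)$, and so $\hat h\geq h_2>3h_{\min}$. If \eqref{LMband}
held, the event $A=\{U\notin[0,1]\}$ would therefore have probability $O(n^{-4})$.
As $U^2\leq U$ outside $A$, we would get
$$\E U^2\leq\E U+(4n^2+2n)\P(A)=O(n^{-2}),$$
which contradicts \eqref{varU}.
\hfill$\blacksquare$

\end{document}
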